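# A short proof of Xu's theorems on the intertwining operator and Cesàro summability for the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan Xu found an integral formula for Dunkl's intertwining operator for $S_d$, acting on functions of one coordinate. He used it to prove that the $h$-harmonic series of a continuous function on the sphere is $(C,\delta)$ summable at the coordinate vectors when $\delta>\binom{d-1}{2}\kappa+\frac{d-2}{2}$. We derive both theorems from one change of variables in a gamma integral. The summability theorem then follows from Cauchy's formula by taking absolute values, without any estimate for orthogonal polynomials. The same calculation shows that the condition on $\delta$ is necessary, as Xu conjectured.

## 1. Introduction

### Setting

Fix $d\ge2$, $\kappa\ge0$ and $\ell\in\{1,\dots,d\}$, and let $e_\ell$ be the $\ell$-th coordinate vector. Put

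$$
\lambda=\binom d2\kappa+\frac{d-2}2,\qquad 
\nu=\lambda-(d-1)\kappa=\binom{d-1}2\kappa+\frac{d-2}2\ \ge0 .
$$

The Dunkl operators of $S_d$ are

$$
D_kF(x)=\partial_kF(x)+\kappa\sum_{j\ne k}\frac{F(x)-F(x^{(jk)})}{x_k-x_j},
$$

where $x^{(jk)}$ is $x$ with its $j$-th and $k$-th coordinates exchanged. Let $h(y)=\prod_{j<k}|y_j-y_k|^\kappa$. Let $\mu$ be the probability measure on $\mathbb S^{d-1}$ proportional to $h^2\,d\sigma$, where $\sigma$ is surface measure, and let $\|\cdot\|_1$ be the norm of $L^1(\mu)$. Let $\mathcal H_n$ be the space of homogeneous polynomials of degree $n$ annihilated by $\sum_kD_k^2$.

We use only the following standard background, which is also the starting point of [X2]. See [D1], [X1] and [DuX, Chapters 6 and 7].

* There is a unique linear bijection $V_\kappa$ of the space of polynomials that preserves homogeneous polynomials of each degree and satisfies $V_\kappa1=1$ and $D_kV_\kappa=V_\kappa\partial_k$.
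* The spaces $\mathcal H_n$ are mutually orthogonal in $L^2(\mu)$. On the sphere, every polynomial is a finite sum of their elements.
* The orthogonal projection $\operatorname{proj}_n$ onto $\mathcal H_n$ has kernel $P_n(x,y)=V_\kappa[Z_n(\langle x,\cdot\rangle)](y)$, where the polynomials $Z_n$ are defined by

$$
\sum_{n\ge0}Z_n(u)z^n=\frac{1-z^2}{(1-2zu+z^2)^{\lambda+1}},\qquad |z|<1,\quad -1\le u\le1. \tag{1}
$$

For $\delta>-1$ put $A_n^\delta=\binom{n+\delta}{n}$. The Cesàro means are

$$
S_n^\delta f=\frac1{A_n^\delta}\sum_{k=0}^nA_{n-k}^\delta\operatorname{proj}_kf .
$$

On the simplex $\{t\in[0,1]^d:\sum_jt_j=1\}$ consider the Dirichlet probability measure

$$
dm(t)=c_\kappa\,t_\ell\,(t_1\cdots t_d)^{\kappa-1}\,dt,\qquad c_\kappa=\frac{\Gamma(d\kappa+1)}{\kappa\,\Gamma(\kappa)^d},
$$

where $dt=dt_1\cdots dt_{d-1}$. For $\kappa=0$, let $m$ be the unit mass at $e_\ell$. Finally, set

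$$
Uf(x)=\int f(\langle x,t\rangle)\,dm(t).
$$

### Results

The first two statements are the main theorems of [X2].

**Theorem A** ([X2, Theorem 2.1]). *For $f\in C^1(\mathbb R)$ we have $D_\ell Uf=Uf'$ and $D_kUf=0$ for $k\neq\ell$. For every polynomial $f$ we have $V_\kappa[f(x_\ell)]=Uf$.*

**Theorem B** ([X2, Theorem 3.2]). *If $\delta>\nu$, then $S_n^\delta f(e_\ell)\to f(e_\ell)$ for every $f\in C(\mathbb S^{d-1})$.*

We also prove the converse of Theorem B.

**Theorem C.** *If $-1<\delta\le\nu$, there is $f\in C(\mathbb S^{d-1})$ with $\sup_n|S_n^\delta f(e_\ell)|=\infty$.*

### Earlier work and what is new

Xu [X1] proved uniform summability for $\delta>\lambda$, for every reflection group. Li and Xu [LX] found the critical index for the group $\mathbb Z_2^d$.

In [X2], Theorem A is verified by integration by parts on the simplex. De Bie and Lian [DL] gave a second proof, through a limit of Heckman–Opdam hypergeometric functions.

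The only earlier proof of Theorem B that I know is the one in [X2]. It uses Szegő's expansion of the Cesàro kernel in Jacobi polynomials. The remainder is controlled by a bound for Cesàro kernels of high order and an integration formula for $V_\kappa$. The main terms require an estimate for oscillatory integrals of Jacobi polynomials over the simplex [X2, Theorem 3.5]. That estimate is proved with a partition of unity and a $(d-1)$-step induction based on a lemma of Dai and Xu [DaX].

The main contribution here is a proof of Theorem B that needs none of these ingredients. We work with the Poisson kernel at a complex radius, which is the $m$-average of a negative power of a linear form. Euler's transformation replaces the negative power by a nonnegative one, at the price of an explicit product. After that, the triangle inequality is enough.

The simplest case of the same transformation gives Theorem A in a few lines, without integration by parts. Theorem C settles the sharpness conjecture at the end of Section 3 of [X2], and appears to be new. We do not address the logarithmic rate of divergence that is also suggested there.

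Euler's transformation for Dirichlet averages is classical (see Carlson [C]), and we include its proof. The generating function $\Phi$ in Section 2 and the identity $D_k\Phi=0$ come from Dunkl [D2]. Studying Cesàro kernels through their generating function is also a classical device.

Throughout, $\langle w,t\rangle=\sum_j w_jt_j$, and powers of numbers in the right half-plane are principal. Positive constants $c,C$ depend only on $d$, $\kappa$ and the fixed exponents, unless stated otherwise.

## 2. Euler's transformation and Theorem A

**Lemma 1.** *If $p\ge0$ and $\operatorname{Re}w_j>0$ for all $j$, then*

$$
\int\langle w,t\rangle^{-d\kappa-1-p}\,dm(t)=\frac1{w_\ell}\prod_{j=1}^dw_j^{-\kappa}\int\Big(\sum_j\frac{t_j}{w_j}\Big)^{p}dm(t).
$$

*Proof.* This is trivial for $\kappa=0$, so let $\kappa>0$. Both sides are holomorphic in $w$, so we may assume that all $w_j>0$. Consider

$$
\frac{c_\kappa}{\Gamma(d\kappa+1+p)}\int_{(0,\infty)^d}e^{-\langle w,s\rangle}\,(s_1+\dots+s_d)^p\,s_\ell\,(s_1\cdots s_d)^{\kappa-1}\,ds .
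$$

Write $s=\rho t$ with $t$ in the simplex, so that $ds=\rho^{d-1}d\rho\,dt$, and integrate in $\rho$. This gives the left side. Doing the same after the substitution $s_j\mapsto s_j/w_j$ gives the right side. ∎

**Proof of Theorem A.** Take $p=0$ and $w_j=1-x_j$ with $|x_j|<1$. By the binomial series and Lemma 1,

$$
\Phi(x):=\sum_{n\ge0}\binom{n+d\kappa}{n}\,U[u^n](x)=\frac{\Pi(x)}{1-x_\ell},\qquad \Pi(x)=\prod_j(1-x_j)^{-\kappa}.
$$

Since $\Pi$ is symmetric, for $k\ne\ell$ we have

$$
D_k\Phi=\frac{\kappa\,\Pi}{(1-x_k)(1-x_\ell)}+\frac{\kappa\,\Pi}{x_k-x_\ell}\Big(\frac1{1-x_\ell}-\frac1{1-x_k}\Big)=0 .
$$

Comparing homogeneous parts gives $D_kUf=0$ for polynomials $f$. The same follows for $f\in C^1$ by approximating $f$ and $f'$ uniformly on compact intervals.

In $\sum_kD_k$ the difference quotients cancel in pairs. As $\sum_kt_k=1$, it follows that

$$
D_\ell Uf=\sum_kD_kUf=\sum_k\partial_kUf=Uf' .
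$$

Finally, $V_\kappa^{-1}D_k=\partial_kV_\kappa^{-1}$. So the homogeneous polynomials $q_n=V_\kappa^{-1}U[u^n]$ satisfy $q_0=1$ and $\nabla q_n=nq_{n-1}e_\ell$. Hence $q_n=x_\ell^n$. ∎

## 3. Proof of Theorem B

For $\operatorname{Re}w_j>0$ define

$$
R(w)=\int\langle w,t\rangle^{-\lambda-1}\,dm(t).
$$

**Lemma 2.** *If $|w_k|=\min_j|w_j|$, then*

$$
|R(w)|\le C\,|w_k|^{-\nu-1}\prod_{j\ne k}|w_j|^{-\kappa}.
$$

*Proof.* For $\kappa=0$ we have $R(w)=w_\ell^{-\nu-1}$, so let $\kappa>0$. Apply the beta integral

$$
B(\kappa,\lambda+1)\,\zeta^{-\lambda-1}=\int_0^\infty s^{\kappa-1}(\zeta+s)^{-\lambda-1-\kappa}\,ds\qquad(\operatorname{Re}\zeta>0)
$$

to $\zeta=\langle w,t\rangle$. We have $\zeta+s=\sum_j(w_j+s)t_j$ and $\lambda+1+\kappa=d\kappa+1+\nu$. So Fubini's theorem and Lemma 1 with $p=\nu$ give

$$
B(\kappa,\lambda+1)\,R(w)=\int_0^\infty\frac{s^{\kappa-1}}{w_\ell+s}\prod_j(w_j+s)^{-\kappa}\int\Big(\sum_j\frac{t_j}{w_j+s}\Big)^{\nu}dm(t)\,ds . \tag{2}
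$$

For every $j$ we have $|w_j+s|\ge\max(|w_j|,s)\ge\frac12(|w_k|+s)$. Since $\nu\ge0$, the integrand of the $s$-integral has modulus at most

$$
C\,s^{\kappa-1}(|w_k|+s)^{-\kappa-1-\nu}\prod_{j\ne k}|w_j|^{-\kappa}. \tag{3}
$$

Integrating in $s$ proves the lemma. ∎

For $|z|<1$ and $y\in\mathbb S^{d-1}$, define the Poisson kernel $G_z(y)=\sum_nP_n(e_\ell,y)z^n$, and put

$$
Q_j=1-2zy_j+z^2,\qquad 
w_j=\frac{Q_j}{1-z^2}=\frac{1+y_j}2\cdot\frac{1-z}{1+z}+\frac{1-y_j}2\cdot\frac{1+z}{1-z}.
$$

The last expression shows that $\operatorname{Re}w_j>0$. By Theorem A, $P_n(e_\ell,y)=\int Z_n(\langle y,t\rangle)\,dm(t)$. For fixed $z$ the series (1) converges uniformly in $u$, by Cauchy's estimates. Hence

$$
G_z(y)=(1-z^2)^{-\lambda}R(w), \tag{4}
$$

first for real $z$, and then in the whole disc by analytic continuation.

We shall twice use the elementary bound

$$
\int_{-\pi}^{\pi}|1-re^{i\theta}|^{-1-\alpha}\,d\theta\le C(1-r)^{-\alpha}\qquad(\alpha>0,\ \tfrac12\le r<1). \tag{5}
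$$

It holds because $|1-re^{i\theta}|\ge c\,(1-r+|\theta|)$.

**Lemma 3.** *Let $0<\varepsilon\le1$ and $\frac12\le r=|z|<1$. Put $N=|1-z|/(1-r)$, so that $N\ge1$. Then*

$$
\|G_z\|_1\le CN^{\nu+\varepsilon}.
$$

*Proof.* Given $y$, choose $k$ with $|Q_k|$ minimal. By (4), Lemma 2 and $\lambda=\nu+(d-1)\kappa$,

$$
|G_z(y)|\le C\,|1-z^2|\,|Q_k|^{-\nu-1}\prod_{j\ne k}|Q_j|^{-\kappa}.
$$

The weight $h^2$ absorbs the last product. Indeed, for $j,j'\ne k$,

$$
|y_j-y_k|^2\le2|y_j-y_k|=\frac{|Q_j-Q_k|}{r}\le4|Q_j|,\qquad |y_j-y_{j'}|^2\le2(1-y_k^2).
$$

Therefore

$$
|G_z(y)|\,h^2(y)\le C\,|1-z^2|\sum_{k=1}^d|Q_k|^{-\nu-1}(1-y_k^2)^{\binom{d-1}2\kappa}.
$$

The $k$-th term depends only on $y_k=\cos\varphi$. Surface measure contributes the factor $\sin^{d-2}\varphi$, and $Q_k=(1-ze^{i\varphi})(1-ze^{-i\varphi})$. Writing $a\le b$ for the two numbers $|1-ze^{\pm i\varphi}|$, we obtain

$$
\|G_z\|_1\le C\int_0^\pi\frac{|1-z^2|\,\sin^{2\nu}\varphi}{(ab)^{\nu+1}}\,d\varphi . \tag{6}
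$$

The identities

$$
2iz\sin\varphi=(1-ze^{-i\varphi})-(1-ze^{i\varphi}),\qquad 
1-z^2=(1-ze^{\pm i\varphi})+ze^{\pm i\varphi}(1-ze^{\mp i\varphi})
$$

give $\sin\varphi\le2b$ and $b-a\le|1-z^2|\le2b$. Also $a\ge1-r$ and $|1-z^2|\le2|1-z|$. Hence

$$
\frac ba\le1+2N\le3N,\qquad 
\frac{|1-z^2|}{2b}\le\min\Big(1,\frac{|1-z|}a\Big)\le\Big(\frac{|1-z|}a\Big)^{\varepsilon}.
$$

The integrand in (6) is thus at most

$$
4^\nu\Big(\frac ba\Big)^{\nu}\,\frac{|1-z^2|}{b}\,\frac1a\le CN^\nu\,|1-z|^\varepsilon\,a^{-1-\varepsilon}.
$$

Finally, by (5) and periodicity,

$$
\int_0^\pi a^{-1-\varepsilon}\,d\varphi\le\int_{-\pi}^\pi|1-ze^{i\varphi}|^{-1-\varepsilon}\,d\varphi\le C(1-r)^{-\varepsilon}.
$$

This proves the lemma. ∎

**Proof of Theorem B.** We have $S_n^\delta f(e_\ell)=\int fK_n\,d\mu$, where $A_n^\delta K_n=\sum_{k\le n}A_{n-k}^\delta P_k(e_\ell,\cdot)$. Since $\sum_nA_n^\delta z^n=(1-z)^{-\delta-1}$,

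$$
\sum_{n\ge0}A_n^\delta K_n(y)\,z^n=(1-z)^{-\delta-1}G_z(y). \tag{7}
$$

Fix $0<\varepsilon<\min(1,\delta-\nu)$. For $n\ge2$, apply Cauchy's formula on the circle $z=re^{i\theta}$ with $r=1-1/n$. Since $r^n\ge\frac14$ and $A_n^\delta\ge cn^\delta$, Lemma 3 and (5) give

$$
\|K_n\|_1\le Cn^{-\delta}\int_{-\pi}^\pi\frac{\|G_z\|_1}{|1-z|^{\delta+1}}\,d\theta
\le Cn^{\nu+\varepsilon-\delta}\int_{-\pi}^\pi\frac{d\theta}{|1-z|^{1+(\delta-\nu-\varepsilon)}}\le C .
$$

So the functionals $f\mapsto S_n^\delta f(e_\ell)$ are uniformly bounded on $C(\mathbb S^{d-1})$. If $f$ is a polynomial, they converge to $f(e_\ell)$, because its expansion is finite and $A_{n-k}^\delta/A_n^\delta\to1$ for each $k$. Polynomials are dense in $C(\mathbb S^{d-1})$, and the theorem follows. ∎

## 4. Sharpness

This section is not needed for Theorems A and B. The idea is to use (7) at a point $z$ that depends on $y$.

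**Proof of Theorem C.** Let $-1<\delta\le\nu$. The functional $f\mapsto S_n^\delta f(e_\ell)$ has norm $\|K_n\|_1$. By the uniform boundedness principle, it suffices to show that $\Lambda=\sup_n\|K_n\|_1$ is infinite. Put

$$
H_r(y)=(1-r)^{\delta+1}\sum_{n\ge0}A_n^\delta\,|K_n(y)|\,r^n .
$$

Since $A_n^\delta>0$, we have $\|H_r\|_1\le\Lambda$. By (7), for every $z$ with $|z|=r$ and $N=|1-z|/(1-r)$,

$$
H_r(y)\ge N^{-\delta-1}|G_z(y)|\ge N^{-\nu-1}|G_z(y)|. \tag{8}
$$

Fix $y=\cos\varphi\,e_\ell+\sin\varphi\,\xi$, where $0<\varphi<\pi/6$ and $\xi$ is a unit vector orthogonal to $e_\ell$. Then $\frac13<y_\ell-y_j<2$ for $j\ne\ell$. Take $z=re^{i\varphi}$ and let $r\to1$. We have

$$
\frac{w_\ell}{1-r}=\frac{1-re^{2i\varphi}}{1-r^2e^{2i\varphi}}\to1,\qquad 
w_j=w_\ell+\frac{2z(y_\ell-y_j)}{1-z^2}\to\frac{i\,(y_\ell-y_j)}{\sin\varphi}\quad(j\ne\ell).
$$

For $\kappa>0$, multiply (2) by $(1-r)^{\nu+1}$ and substitute $s=(1-r)v$. When $r$ is near $1$, the bound (3) applies with $k=\ell$. It gives the integrable majorant $C_y\,v^{\kappa-1}(1+v)^{-\kappa-1-\nu}$. Moreover,

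$$
\sum_j\frac{(1-r)\,t_j}{w_j+(1-r)v}\to\frac{t_\ell}{1+v}
$$

uniformly in $t$. Dominated convergence yields

$$
(1-r)^{\nu+1}|R(w)|\to\gamma\prod_{j\ne\ell}\Big(\frac{\sin\varphi}{y_\ell-y_j}\Big)^{\kappa},\qquad 
\gamma=\frac{B(\kappa,\nu+1)}{B(\kappa,\lambda+1)}\int t_\ell^\nu\,dm>0 .
$$

For $\kappa=0$ the same limit holds with $\gamma=1$, since $R(w)=w_\ell^{-\nu-1}$.

Now $|1-z|\to2\sin\frac\varphi2$ and $|1-z^2|\to2\sin\varphi$. So (4) and (8) give

$$
\liminf_{r\to1}H_r(y)\ge c\,\big(\sin\tfrac\varphi2\big)^{-\nu-1}(\sin\varphi)^{(d-1)\kappa-\lambda}\ge c\,\varphi^{-2\nu-1}.
$$

On the cap $0<\varphi<\pi/6$ we have

$$
h^2(y)\,d\sigma(y)\ge c\,\sin^{2\nu}\varphi\prod_{\substack{j<k\\ j,k\ne\ell}}|\xi_j-\xi_k|^{2\kappa}\,d\varphi\,d\xi .
$$

Here $d\xi$ is surface measure on $\mathbb S^{d-2}$ (counting measure if $d=2$), and the product has positive integral in $\xi$. By Fatou's lemma,

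$$
\Lambda\ge\int\liminf_{r\to1}H_r\,d\mu\ge c\int_0^{\pi/6}\frac{d\varphi}{\varphi}=\infty .
$$

This completes the proof. ∎
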